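\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}

\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}

\title{A short proof of the local distribution theorem\\ for the split del Pezzo surface of degree 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Huang's theorem on the rational points of bounded height near a general point of the split del Pezzo surface of degree $6$. The count reduces to one Riemann sum and the harmonic series. The proof also corrects the arithmetic factor in the limit density, and replaces the error term $O(B^{1/3}\log\log B)$ by the optimal $O(B^{1/3})$.
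\end{abstract}

\section{Introduction}

The conjectures of Batyrev and Manin \cite{BM} and of Peyre \cite{Peyre} concern the rational points of bounded height in a fixed region of a variety. McKinnon and Roth \cite{Mc,MR} ask how close such points can come to a given point. Between these two questions lies the problem of local distribution, raised by Pagelot \cite{Pagelot}, in which the region shrinks as the height grows. Huang \cite{H1} treated the split del Pezzo surface of degree $6$ at the critical scale, and found a limit measure with a density. Later work deals with other toric surfaces \cite{H2,H3} and with flag varieties \cite{HS}, but we know of no second proof of the main theorem of \cite{H1}. The one given here uses nothing from number theory beyond the Chinese remainder theorem and one M\"obius inversion.

\subsection{Notation and definitions}
\subsubsection{The problem}

Let $X_3$ be the blow-up of $\mathbb P^2_{\mathbb Q}$ in the three coordinate points, and let $Q=[1:1:1]$. The lines $x=y$, $y=z$, $x=z$ cut a real neighbourhood of $Q$ into six sectors, which are exchanged by permutations of the coordinates. As in \cite{H1}, we work in one of them:
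\[
R=\{[x:y:z] : x,y,z\in\mathbb Z,\ x>y>z>0,\ \gcd(x,y,z)=1\}.
\]
For $P=[x:y:z]\in R$, the anticanonical height and the local chart are
\[
H(P)=\frac{x^2y}{\gcd(x,y)\gcd(y,z)\gcd(x,z)},\qquad
\rho(P)=\Bigl(\frac xz-1,\frac yz-1\Bigr).
\]
The chart takes its values in the open sector $\bar R=\{(s,t)\in\mathbb R^2:s>t>0\}$. The measures $\varrho_{B,Q}$ on $\bar R$ are defined by
\[
\int f\dd\varrho_{B,Q}=\sum_{P\in R,\ H(P)\le B}f\bigl(B^{1/3}\rho(P)\bigr).
\]
Throughout, $p$ is a prime, $v_p$ is the $p$-adic valuation, $\varphi$ and $\mu$ are the functions of Euler and M\"obius, and
\[
T=B^{1/3},\qquad F(s,t)=st(s-t).
\]

\subsubsection{Test functions}

For a bounded function $f:\mathbb R^2\to\mathbb R$ with compact support and $r>0$, put
\[
\osc_f(\xi,r)=\sup_{|\xi'-\xi|<r}f(\xi')-\inf_{|\xi'-\xi|<r}f(\xi'),\qquad
\Omega_f(r)=\int_{\mathbb R^2}\osc_f(\xi,r)\dd\xi .
\]
The integrand is lower semicontinuous, hence measurable. The nondecreasing function $\Omega_f$ is the averaged modulus of continuity (see \cite{SP}). If $f$ is Riemann integrable, that is, continuous almost everywhere, then $\Omega_f(r)\to0$ as $r\to0$, by dominated convergence.

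\subsection{Statement of the main theorem}

Let $c$ be the multiplicative function given, for $j\ge0$, by
\[
c(p^{3j})=\varphi(p^j),\qquad c(p^{3j+1})=c(p^{3j+2})=3p^j\,\frac{p-1}{p+1},
\]
and put
\[
\beta(X)=\frac2{\pi^2}\sum_{1\le N<X}c(N).
\]

\begin{theo}\label{th:main}
Let $A\ge2$, and let $f$ be a bounded measurable function vanishing outside $\{(s,t)\in\bar R:s\le A\}$. For $B\ge3$,
\begin{multline*}
\int f\dd\varrho_{B,Q}=B^{1/3}\log B\int_{\bar R}f(s,t)\,\frac{\beta(st(s-t))}{st(s-t)}\dd s\dd t\\
+O_A\Bigl(B^{1/3}\Bigl(\sup|f|+\int_{1/B}^1\Omega_f(r)\frac{\mathrm dr}{r}\Bigr)\Bigr).
\end{multline*}
In particular, the error term is
\begin{itemize}
\item[\rm(i)] $O_f(B^{1/3})$ if $f$ is H\"older continuous, or the indicator function of a set bounded by finitely many rectifiable curves, or a product of such functions;
\item[\rm(ii)] $O_f(B^{1/3}\log\log B)$ if $\Omega_f(r)\ll1/\log(2/r)$ for $r\le1$;
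\item[\rm(iii)] $o(B^{1/3}\log B)$ for every Riemann integrable $f$.
\end{itemize}
\end{theo}

This is Th\'eor\`eme 1.5 of \cite{H1}, with two corrections that we justify in \S\ref{se:comments}. (Our numbering and comments refer to the arXiv version of \cite{H1}; we have not seen the journal version.) First, the formula for $\beta$ printed there is wrong, because of a slip in a M\"obius inversion. Second, the error $O_f(B^{1/3}\log\log B)$ is stated there for every integrable $f$ with compact support, and this fails even for some continuous $f$. The argument of \cite{H1} gives that error for indicator functions of certain triangles and trapezia, and convergence without a rate for continuous functions. Part (i) sharpens the first result and part (iii) contains the second.

\subsection{The method of counting}

Two ideas are taken from Huang. A certain integer $N(P)$, equal to $u^3e$ in his notation, is bounded on the points being counted; and the Cremona transformation reduces one half of the count to the other, as in Dirichlet's hyperbola method. Huang fixes four gcd parameters, counts along each line through $Q$, and sums over the lines. This leads to weighted sums over sublattices, which he compares with integrals on about $\log\log B$ separate ranges. He then repeats the count with a condition on the slope, and recovers the density by taking differences.

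We fix only $N$, and we cut \emph{across} the lines. For a given difference vector $h=(x-z,y-z)$, the arithmetic conditions on $y$ have period $F(h)$, and each period contains exactly $\varphi(N)$ solutions if it contains any. Taking the $k$-th period for all $h$ at once gives what we call the $k$-th layer. After the zoom, its points lie close to
\[
\Phi\bigl(h/\sqrt{T/k}\,\bigr),\qquad\text{where }\Phi(v)=v/F(v).
\]
So the sum of $f$ over a layer is $T/k$ times an ordinary Riemann sum, for an integral that does not depend on $k$. The factor $1/F$ in the density comes from the Jacobian of $\Phi$, and the logarithm is $\sum1/k$.

No weighted lattice sums occur, and all test functions are treated by a single count. Moreover, we index the layers by a quantity which the Cremona transformation inverts exactly. This removes the need for the cut-off constants and two-sided comparisons of \cite[Lemmes 4.7, 4.8, 5.2]{H1}. The proof occupies \S\S\ref{se:tools}--\ref{se:measure} and uses no result of \cite{H1}.

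\section{Tools: the Cremona involution and the parametrization by differences}\label{se:tools}

For $P=[x:y:z]\in R$ put
\[
D(P)=\gcd(x,y)\gcd(y,z)\gcd(x,z),\qquad h(P)=(x-z,y-z),
\]
\[
N(P)=\frac{F(h(P))}{D(P)}=\frac{(x-y)(y-z)(x-z)}{D(P)},\qquad w(P)=\frac y{D(P)}.
\]
Then $N(P)$ is a positive integer. Since $\rho(P)=h(P)/z$ and $H(P)=x^2y/D(P)$, we have
\begin{equation}\label{eq:height}
F\bigl(\theta_P\,T\rho(P)\bigr)=N(P)\,\frac B{H(P)},\qquad\text{where }\ \theta_P=\frac z{(x^2y)^{1/3}}\in\Bigl[\frac zx,1\Bigr].
\end{equation}

\subsection{The Cremona involution}

We compose the Cremona transformation with the exchange of $x$ and $z$, so as to stay in the same sector. Thus $P^*=[1/z:1/y:1/x]$.

\begin{lemma}\label{le:cremona}
The map $P\mapsto P^*$ is an involution of $R$ which preserves $H$, $N$ and $x/z$. Moreover
\[
w(P^*)=\frac1{w(P)},\qquad \rho(P^*)=\Bigl(\frac{x-z}z,\frac{x-y}y\Bigr).
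\]
\end{lemma}

\begin{proof}
The map fixes $x/z$ and exchanges $x/y$ with $y/z$. This shows that it is an involution of $R$, and gives $\rho(P^*)$. Write these three fractions in lowest terms as $a_i/b_i$. Then $H=\prod a_i$ and $N=\prod(a_i-b_i)$, so both are preserved.

Let $D=D(P)$. We have $\gcd(xy,xz,yz)=D$: if the $p$-adic valuations of $x,y,z$ are $0\le i\le j$ in some order, both sides have valuation $i$. Hence the coprime coordinates of $P^*$ are $(xy,xz,yz)/D$. Their pairwise gcds have product $xyz/D^2$, so $w(P^*)=D/y$.
\end{proof}

\subsection{The parametrization}

Write $(x,y,z)=(z+h_1,z+h_2,z)$ with $h=(h_1,h_2)\in\mathbb Z^2\cap\bar R$. For $N\ge1$, define
\[
\mathcal V_N=\{h\in\mathbb Z^2\cap\bar R: N\mid F(h),\ \gcd(h_1,h_2,F(h)/N)=1\}.
\]
The next lemma is the counterpart of \cite[Lemme 4.1]{H1}.

\begin{lemma}\label{le:classes}
If $N(P)=N$, then $h(P)\in\mathcal V_N$. For each $h\in\mathcal V_N$, the points $P\in R$ with $h(P)=h$ and $N(P)=N$ are given by the positive integers $z$ in exactly $\varphi(N)$ residue classes modulo $F(h)$.
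\end{lemma}

\begin{proof}
For fixed $h$ we have $D=\gcd(y,h_1-h_2)\gcd(z,h_2)\gcd(z,h_1)$, a divisor of $F(h)$. The conditions on $z$ are
\[
\gcd(h_1,h_2,z)=1,\qquad D=F(h)/N .
\]
A prime dividing $h_1$ and $h_2$ divides $D$ if and only if it divides $z$. So, given the second condition, the first is equivalent to $h\in\mathcal V_N$.

Let $h\in\mathcal V_N$. By the Chinese remainder theorem it suffices to show, for $j=v_p(F(h))\ge1$ and $i=v_p(N)$, that $v_p(D)=j-i$ holds for exactly $\varphi(p^i)$ classes $z$ modulo $p^j$.

If $p$ divides $h_1$ and $h_2$, then $i=j$ and the condition is $p\nmid z$, as required. Otherwise $p$ divides exactly one of $h_1-h_2$, $h_2$, $h_1$, and $v_p(D)=\min(j,v_p(z'))$, where $z'=z+h_2$ in the first case and $z'=z$ in the other two. The condition then says that $z'$ has order $p^i$ in the additive group $\mathbb Z/p^j\mathbb Z$, which has $\varphi(p^i)$ such elements.
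\end{proof}

\section{The global count}

We first count the difference vectors.

\begin{lemma}\label{le:density}
Let $M\ge2$, and let $S\subset\bar R\cap[0,M]^2$ be a square with sides parallel to the axes. Then
\[
\varphi(N)\,\#(\mathcal V_N\cap S)=\frac{6c(N)}{\pi^2}\area(S)+O_N(M\log M).
\]
\end{lemma}

\begin{proof}
Let $\kappa_p(i)$ be the density of the $m\in\mathbb Z^2$ with $v_p(F(m))\ge i$, so that $\kappa_p(i)=1$ for $i\le0$. The indicator function of $\mathcal V_N$ at $h$ is the sum of $\mu(d)$ over the $d$ with $d\mid h$ and $dN\mid F(h)$. For $h=dm$, the last condition reads $N\mid d^2F(m)$. It defines a union of classes of $m$ modulo $N$, of density $\lambda(d)=\prod_p\kappa_p(v_p(N)-2v_p(d))$. Hence
\[
\#(\mathcal V_N\cap S)=\sum_{d\le M}\mu(d)\Bigl(\frac{\lambda(d)}{d^2}\area(S)+O_N\Bigl(\frac Md\Bigr)\Bigr).
\]
Completing the sum of the main terms costs $O(M)$, and gives
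\[
\#(\mathcal V_N\cap S)=\area(S)\prod_p\Delta_p(v_p(N))+O_N(M\log M),
\]
where $\Delta_p(i)=\kappa_p(i)-p^{-2}\kappa_p(i-2)$.

It remains to compute these factors. If $p\nmid m$, then $p$ divides at most one of $m_1$, $m_2$, $m_1-m_2$, and any two of these forms are coordinates on $\mathbb Z^2$. Separating the cases $p\nmid m$ and $p\mid m$, we get
\[
\kappa_p(i)=3(1-p^{-1})p^{-i}+p^{-2}\kappa_p(i-3)\qquad(i\ge1).
\]
Therefore $\Delta_p(0)=1-p^{-2}$, and
\[
\Delta_p(i)=3(1-p^{-1})p^{-i}\quad(i=1,2),\qquad \Delta_p(i)=p^{-2}\Delta_p(i-3)\quad(i\ge3).
\]
Thus $\varphi(p^i)\Delta_p(i)=(1-p^{-2})\,c(p^i)$ for all $i\ge0$. Since $\prod_p(1-p^{-2})=6/\pi^2$, the lemma follows.
\end{proof}

From now on implied constants may depend on $A$. Only the points of
\[
\mathcal P=\{P\in R:H(P)\le B,\ x/z\le1+A/T\}
\]
contribute to Theorem \ref{th:main}, and $\mathcal P^*=\mathcal P$ by Lemma \ref{le:cremona}. By \eqref{eq:height}, each $P\in\mathcal P$ satisfies $1\le N(P)\le F(T\rho(P))\le A^3$. In particular $T\rho(P)$ lies in the compact set
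\[
K=\{(s,t)\in\bar R:s\le A,\ F(s,t)\ge1\}.
\]
Fix an integer $N$ with $1\le N\le A^3$. The points with $N(P)=N$ and $w(P)\ge1$ are partitioned into the \emph{layers}
\[
R_k=\{P\in R:N(P)=N,\ 1+(k-1)N\le w(P)<1+kN\}\qquad(k\ge1).
\]

\begin{lemma}\label{le:layers}\leavevmode
\begin{itemize}
\item[\rm(a)] For $k\ge2$, every fibre of the map $h:R_k\to\mathcal V_N$ has exactly $\varphi(N)$ elements. For $P\in R_k$, each of $x,y,z$ equals $(k+O(1))F(h(P))$.
\item[\rm(b)] For $k\ge1$ we have $\#(R_k\cap\mathcal P)\ll T/k$, and $R_k\cap\mathcal P$ is empty if $k>A^2T$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $D=F(h)/N$, the condition on $w$ reads
\[
k-1+\frac1N\le\frac y{F(h)}<k+\frac1N .
\]
For fixed $h$, this makes $z$ run through a complete system of residues modulo $F(h)$. By Lemma \ref{le:classes} each fibre has at most $\varphi(N)$ elements. Equality holds for $k\ge2$, because then $y>F(h)\ge h_2$, so that $z>0$ automatically. As $x-z=h_1\le F(h)$, we obtain (a).

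If $P\in R_k\cap\mathcal P$, then $ky^2\le w(P)y^2\le H(P)\le T^3$. Hence $0<h_2<h_1\le Az/T\le A\sqrt{T/k}$, which gives (b).
\end{proof}

\section{Determination of the asymptotic measure}\label{se:measure}

Let $f$ be as in Theorem \ref{th:main}. We may assume that $\sup|f|=1$. With $N$ still fixed, put
\[
W(P)=\mathbf 1_{H(P)\le B}\,f(T\rho(P)),\qquad K_N=\{\xi\in K:F(\xi)\ge N\},\qquad g=f\,\mathbf 1_{K_N}.
\]
The function $g$ absorbs the height condition: whenever $N(P)=N$,
\begin{equation}\label{eq:weight}
W(P)=g\bigl(\theta\,T\rho(P)\bigr)\quad\text{for some }\theta\in[z/x,1].
\end{equation}
Indeed, by \eqref{eq:height} we can take $\theta=1$ if $H(P)\le B$, while $\theta=\theta_P$ makes both sides vanish if $H(P)>B$. The boundary of $K_N$ lies in the union of a segment and a compact arc of the smooth curve $F=N$. Its $r$-neighbourhood therefore has area $O(r)$, and
\begin{equation}\label{eq:omega}
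\Omega_g(r)\le\Omega_f(r)+O(r)\qquad(0<r\le1).
\end{equation}

The map $\Phi(v)=v/F(v)$ satisfies $F(\Phi(v))=F(v)^{-2}$. It is a diffeomorphism of $\bar R$, with inverse $\xi\mapsto\xi/\sqrt{F(\xi)}$. By Euler's identity $v\cdot\nabla F=3F$, its Jacobian determinant is $F^{-2}(1-v\cdot\nabla F/F)=-2F^{-2}$. Thus
\begin{equation}\label{eq:jacobian}
\mathrm dv=\frac{\mathrm d\xi}{2F(\xi)}\qquad\text{for }\xi=\Phi(v).
\end{equation}

\begin{propo}\label{po:layer}
Put $\eta_k=\min(k,T/k)^{-1/8}$. There are constants $C\ge1$ and $0<\eta_0\le1/(2C)$, depending only on $A$, such that for every $k\ge1$ with $\eta_k\le\eta_0$,
\[
\sum_{P\in R_k}W(P)=\frac Tk\Bigl(\frac{3c(N)}{\pi^2}\int_{\bar R}\frac{g(\xi)}{F(\xi)}\dd\xi+O\bigl(\eta_k+\Omega_f(C\eta_k)\bigr)\Bigr).
\]
The same formula holds for $\sum_{P\in R_k}W(P^*)$.
\end{propo}

\begin{proof}
Write $\eta=\eta_k$ and $L=\sqrt{T/k}$, so that $1/k\le\eta$ and $L\ge\eta^{-4}$. We take $\eta_0$ small enough in terms of $A$. For $P\in R_k$ and $h=h(P)$, Lemma \ref{le:layers}(a) gives
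\begin{equation}\label{eq:model}
T\rho(P)=\frac{kF(h)}z\,\Phi(h/L)=(1+O(\eta))\,\Phi(h/L),\qquad \frac zx=1+O(\eta).
\end{equation}

Fix a compact neighbourhood $K'$ of $K$ in $\bar R$. Tile the plane by half-open squares of side $\eta$ parallel to the axes, and let $E$ be the union of the tiles that meet $\Phi^{-1}(K')$. Then $E$ lies in a fixed compact subset of $\bar R$, and $\Phi(E)\supset K$. If $P\in R_k\cap\mathcal P$, then $T\rho(P)\in K$, so $h/L\in E$ by \eqref{eq:model}. Hence only the points with $h/L\in E$ contribute to either sum.

Let $S$ be a tile of $E$. By Lemmas \ref{le:layers}(a) and \ref{le:density}, the number of $P\in R_k$ with $h/L\in S$ is
\[
\frac{6c(N)}{\pi^2}L^2\eta^2+O(L\log L)=L^2\eta^2\Bigl(\frac{6c(N)}{\pi^2}+O(\eta)\Bigr),
\]
because $L\log L\ll L^{5/4}\le L^2\eta^3$. Take such a point $P$ and any $v\in S$. As $\Phi$ and its derivative are bounded on $E$, it follows from \eqref{eq:model} that the point $\theta T\rho(P)$ in \eqref{eq:weight} is at distance less than $C\eta$ from $\Phi(v)$, for a suitable $C=C(A)$. Therefore
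\[
|W(P)-g(\Phi(v))|\le\osc_g(\Phi(v),C\eta).
\]
Averaging over $v\in S$, and then summing over $P$ and $S$, we find
\[
\frac1{L^2}\sum_{P\in R_k}W(P)=\frac{6c(N)}{\pi^2}\int_Eg(\Phi(v))\dd v
+O\Bigl(\eta+\int_E\osc_g(\Phi(v),C\eta)\dd v\Bigr).
\]
Now substitute $\xi=\Phi(v)$. Since $g$ vanishes outside $\Phi(E)$ and $F\gg1$ on $\Phi(E)$, the first formula follows from \eqref{eq:jacobian} and \eqref{eq:omega}.

For the second, let $\sigma(s,t)=(s,s-t)$. By Lemmas \ref{le:cremona} and \ref{le:layers}(a), we have $T\rho(P^*)=\sigma(\Phi(h/L))+O(\eta)$ when $h/L\in E$, and $P^*$ has the same values of $N$ and $z/x$ as $P$. So the preceding paragraph applies to $W(P^*)$, with $\sigma\circ\Phi$ in place of $\Phi$. The result is the same, because $\sigma$ preserves $K$, $F$ and area.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The involution exchanges the points with $w\ge1$ and those with $w\le1$. The points with $w=1$ lie in $R_1$, so they contribute $O(T)$ by Lemma \ref{le:layers}(b). Hence
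\[
\sum_{N(P)=N}W(P)=\sum_{k\le A^2T}\ \sum_{P\in R_k}\bigl(W(P)+W(P^*)\bigr)+O(T).
\]
Let $I$ be the set of $k\ge1$ with $\eta_k\le\eta_0$, that is, with $\eta_0^{-8}\le k\le\eta_0^8T$. The sum of $1/k$ over the other $k\le A^2T$ is $O(1)$. So these $k$ contribute $O(T)$, again by Lemma \ref{le:layers}(b), and
\[
\sum_{k\in I}\frac1k=\log T+O(1),\qquad
\sum_{k\in I}\frac{\eta_k}k\le\sum_{k\le T}\frac{k^{-1/8}+(k/T)^{1/8}}k\ll1 .
\]
For $k\in I$ the interval $[C\eta_k,2C\eta_k]$ lies in $[1/B,1]$. The $k$ for which it contains a given $r$ lie in two intervals of the form $[X,2^8X]$, on which $\sum1/k\ll1$. As $\Omega_f$ is nondecreasing,
\[
\sum_{k\in I}\frac{\Omega_f(C\eta_k)}k\ll\sum_{k\in I}\frac1k\int_{C\eta_k}^{2C\eta_k}\Omega_f(r)\frac{\mathrm dr}r\ll\int_{1/B}^1\Omega_f(r)\frac{\mathrm dr}r .
\]
Since $\log T=\frac13\log B$, Proposition \ref{po:layer} now gives
\[
\sum_{N(P)=N}W(P)=\frac{2c(N)}{\pi^2}\,T\log B\int_{K_N}\frac{f(\xi)}{F(\xi)}\dd\xi
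+O\Bigl(T+T\int_{1/B}^1\Omega_f(r)\frac{\mathrm dr}r\Bigr).
\]
Summing over $N\le A^3$ proves the asymptotic formula, as the curves $F=N$ have measure zero.

In case (i) we have $\Omega_f(r)\ll_f r^a$ for some $a>0$, and in case (iii) we have $\Omega_f(r)\to0$. The three special cases follow by integration.
\end{proof}

\section{Interpretation and comparison with the original statement}\label{se:comments}

\subsection{The thresholds and the exponent}

The points with $N(P)=N$ fill the region $F\ge N$, with density $2c(N)/(\pi^2F)$. This accounts for the jumps along the cubics $F=N$ observed in \cite[\S6]{H1}. Identity \eqref{eq:height} also shows why $B^{1/3}$ is the critical zoom. It gives $H(P)\,|\rho(P)|^3\ge1$ on $R$. On the other hand, this product stays bounded along $[z+h_1:z+h_2:z]$ as $z\to\infty$, for each fixed $h$, and these lines are Zariski dense.

\subsection{The arithmetic factor}

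In \cite{H1}, the role of $c(N)$ is played by
\[
\sum_{u^3e=N}u\,3^{\omega(e)}\prod_{p\mid ue}\Bigl(1-\frac1p\Bigr)\prod_{p\mid u}\Bigl(1-\frac3p\Bigr),
\]
where $\omega(e)$ is the number of primes dividing $e$. Each term is meant to give the density of the points with parameters $u$ and $e$, but the terms with $u=2$ are negative. The slip is in the proof of \cite[Proposition 4.4]{H1}. There a M\"obius variable $d$ is divided out of a vector, and the divisibility conditions on the vector are left unchanged. This is valid only when $d$ is coprime to their moduli. In the same parameters, as one checks on prime powers, our constant is
\[
c(N)=\sum_{u^3e=N}u\,3^{\omega(e)}\prod_{p\mid ue}\frac{p-1}{p+1}\ \prod_{p\mid u,\,p\mid e}\Bigl(1-\frac1p\Bigr)\prod_{p\mid u,\,p\nmid e}\Bigl(1-\frac2p\Bigr).
\]

The two expressions agree at $N=1$. At $N=2$ the first gives $3/2$, whereas $c(2)=1$. The equality $c(2)=c(1)$ can be seen directly: $F(h)$ is always even, and is divisible by $8$ if $2\mid h$, so $\mathcal V_2=\mathcal V_1$; and $\varphi(2)=\varphi(1)$. As a further check, summing geometric series gives
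\[
\Bigl(1+\frac1p\Bigr)\sum_{i\ge0}\frac{c(p^i)}{p^i}=1+\frac4p+\frac1{p^2}=\frac{\#X_3(\mathbb F_p)}{p^2},
\]
which is the $p$-adic density in Peyre's constant for $X_3$.

\subsection{The test functions and the error term}

Some regularity of $f$ is necessary. Let $U$ be an open disc in the part of $\bar R$ where $1<F<2$; both versions of $\beta$ equal $2/\pi^2$ there. Every atom of $\varrho_{B,Q}$ has $t/s\in\mathbb Q$. So the set $\{(s,t)\in U:t/s\notin\mathbb Q\}$ has mass zero for all $B$, although its main term is positive. Lebesgue integrability is therefore not enough in (iii).

Nor does continuity give the rate in (ii). Let $\mathcal E_B(f)$ be the difference between $\int f\dd\varrho_{B,Q}$ and the main term, viewed as a linear form on the Banach space $C_0(U)$. It is the difference of a finitely supported measure and an absolutely continuous one, so $\|\mathcal E_B\|\gg B^{1/3}\log B$. By the Banach--Steinhaus theorem, $\mathcal E_B(f)/(B^{1/3}\log\log B)$ is unbounded as $B\to\infty$ for some $f\in C_0(U)$.

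Finally, the error in (i) cannot be improved for indicator functions. For $T\ge4$, the points $[z+2:z+1:z]$ with $T/3\le z\le T/2$ have height at most $B$, and their images lie on the segment $\{(2t,t):2\le t\le3\}$. Take a triangle in $\bar R$ with this segment as a side. Its interior and its closure have the same main term, while their masses differ by at least $B^{1/3}/6-1$.

\begin{thebibliography}{99}

\bibitem{BM} V. V. Batyrev and Yu. I. Manin, \emph{Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. \textbf{286} (1990), 27--43.

\bibitem{H1} Z. Huang, \emph{Distribution locale des points rationnels de hauteur born\'ee sur une surface de del Pezzo de degr\'e 6}, arXiv:1610.02542; Int. J. Number Theory \textbf{13} (2017).

\bibitem{H2} Z. Huang, \emph{Approximation diophantienne et distribution locale sur une surface torique}, arXiv:1703.01772.

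\bibitem{H3} Z. Huang, \emph{Approximation diophantienne et distribution locale sur une surface torique II}, arXiv:1805.03920.

\bibitem{HS} Z. Huang and N. de Saxc\'e, \emph{Local distribution of rational points in flag varieties}, arXiv:2510.09954.

\bibitem{Mc} D. McKinnon, \emph{A conjecture on rational approximations to rational points}, J. Algebraic Geom. \textbf{16} (2007), 257--303.

\bibitem{MR} D. McKinnon and M. Roth, \emph{Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}, Invent. Math. \textbf{200} (2015), 513--583.

\bibitem{Pagelot} S. Pagelot, \emph{\'Etude de la distribution asymptotique fine des points rationnels de hauteur born\'ee}, unpublished manuscript, as cited in \cite{H1,H2}.

\bibitem{Peyre} E. Peyre, \emph{Points de hauteur born\'ee, topologie ad\'elique et mesures de Tamagawa}, J. Th\'eor. Nombres Bordeaux \textbf{15} (2003), 319--349.

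\bibitem{SP} B. Sendov and V. A. Popov, \emph{The Averaged Moduli of Smoothness}, Wiley, Chichester, 1988.

\end{thebibliography}

\end{document}
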